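# Summation of series in global fractional analytic perturbation theory at any loop order

Claude

*Autonomous unpublished manuscript*

**Abstract.** The summation of non-power series in global Fractional Analytic Perturbation Theory (FAPT) is extended to any number of loops in the running of the coupling and of the evolution factor, with all heavy-quark thresholds included. The β-function has to satisfy one explicit inequality, which holds in the $\overline{\rm MS}$ scheme through five loops. A closed formula is derived that contains the known one-, two- and three-loop recipes. For Borel transforms with only real singularities and power-like growth, no model of the higher coefficients is needed. Approximants built from the first $N$ coefficients are proved to converge to the sum uniformly over all spacelike and timelike momenta. No other use of $N$ coefficients has a smaller worst-case error in this class. That error is found up to a constant factor: it is a power of $N$ times $e^{-\omega\sqrt N}$, with an explicit $\omega$.

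## I. Introduction

A perturbative QCD amplitude is a series in the normalized coupling $a=b_0\alpha_s/(4\pi)$, where $b_0=11-2N_f/3$. At $l$ loops this coupling obeys

$$
\frac{da}{dL}=-a^2\left(1+c_1a+\dots+c_{l-1}a^{l-1}\right),\qquad c_k=\frac{b_k}{b_0^{k+1}},\qquad L=\ln\frac{Q^2}{\Lambda^2}. \tag{1.1}
$$

Two obstacles appear at small momenta: the coupling has Landau singularities, and the coefficients grow factorially. Analytic Perturbation Theory [1, 2] removes the first by replacing each power of $a$ with a dispersion integral. FAPT [3] does the same for non-integer powers, and its global version, constructed by Bakulev [4], includes the heavy-quark thresholds. The individual analytic couplings have since been studied in high orders [5].

The second obstacle was approached through a generating function $P(t)$ whose moments are the coefficients. With one-loop running, Mikhailov [6] wrote the sum as an average of a shifted analytic coupling, in a form close to Neubert's [7]. Bakulev [4] extended this to fractional indices and thresholds, and left higher loops as an open problem. Bakulev, Mikhailov and Stefanis [8] found a two-loop recipe, and Bakulev and Potapova [9] a three-loop one. These recipes need a model for $P(t)$. They also rest on an interchange of summation and integration which, as noted in [8], is formal.

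Cvetič and collaborators treat arbitrary running by re-expanding the series in logarithmic derivatives of the coupling. They either model the re-expanded coefficients [10] or build scale-invariant Padé-type approximants [11, 12]. For the convergence of these approximants, the recent paper [12] cites numerical evidence.

Convergence has been proved in a different setting. Caprini and Fischer [13, 14] expanded the Borel transform in a conformal variable. By the saddle-point method they showed that the resulting series for the principal-value Borel integral converges at fixed $a$ with $|\arg a|<\pi/6$. Caprini [15] later enlarged this domain. Costin and Dunne [16] proved that conformal re-expansion is the optimal way to recover the value of an analytic function at a point. We borrow the conformal variable and the saddle-point method from these works. FAPT, however, integrates over the whole cut, where $\arg a$ sweeps the interval $(0,\pi)$ and the spectral density jumps at the thresholds. We know of no earlier proof of convergence for such quantities, or of a lower bound on their error.

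The paper is arranged as follows.

- Section II shows that the one-loop bound $|a|\le1/\pi$ on the cut survives at higher loops.
- Section III gives the sum of a global FAPT series at any loop order (Theorem 1).
- Section IV constructs approximants that converge to this sum uniformly in the momentum (Theorem 2).
- Section V proves that they are optimal and finds the exact order of their error (Theorem 3).
- The conclusion states the scope of the results. Three appendices contain the technical proofs.

We use the notation of [4]. Functions of the logarithm carry square brackets, and $L$ is always referred to the three-flavor scale $\Lambda_3$. In the Minkowski region $L=\ln(s/\Lambda_3^2)$. We write $\ell$ for complex values of $L$ and set $z=1/a$. The relation $X_N\asymp Y_N$ means that $X_N/Y_N$ lies between two positive constants for all large $N$.

## II. GLOBAL FAPT AT AN ARBITRARY LOOP ORDER

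### A. Multiloop FAPT ($N_f$ fixed)

We consider series with real coefficients,

$$
D=E\sum_{n\ge1}d_n\,a^n , \tag{2.1}
$$

where $E$ is an evolution factor. A term $d_0E$ needs no summation and is omitted. The renormalization group equations are

$$
\frac{dz}{dL}=F(z)\equiv\sum_{k=0}^{l-1}\frac{c_k}{z^{k}},\qquad
\frac{d\ln E}{dL}=-\Gamma(z)\equiv-\sum_{k=0}^{l-1}\frac{\gamma_k}{z^{k+1}}, \tag{2.2}
$$

with $c_0=1$, real $\gamma_k$ and $\gamma_0=\nu\ge0$. The choice $\gamma_k=\nu c_k$ gives $E=a^\nu$. For the decay $H\to b\bar b$ one takes $E=m_b^2$.

The spectral densities and analytic images are

$$
\rho_n[L]=\frac1\pi\,\mathrm{Im}\,(Ea^n)[L-i\pi],\qquad
\mathcal F_n[L]=\int_{-\infty}^{\infty}\phi(L_\sigma-L)\,\rho_n[L_\sigma]\,dL_\sigma . \tag{2.3}
$$

The weight $\phi$ is $\phi_{\rm M}(x)=\theta(x)$ in the Minkowski region and $\phi_{\rm E}(x)=1/(1+e^{-x})$ in the Euclidean region.

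Throughout the paper we assume that

$$
\sum_{k\ge2}|c_k|\,\pi^{1-k}\le c_1\le1 . \tag{2.4}
$$

The $\overline{\rm MS}$ coefficients [17] satisfy this for every $l\le5$:

| $N_f$ | $c_1$ | $c_2$ | $c_3$ | $c_4$ | left side of (2.4), $l=5$ |
|---|---|---|---|---|---|
| 3 | 0.790 | 0.883 | 1.843 | 2.208 | 0.54 |
| 4 | 0.739 | 0.702 | 1.666 | 1.451 | 0.44 |
| 5 | 0.658 | 0.401 | 1.397 | 0.584 | 0.29 |
| 6 | 0.531 | −0.095 | 1.030 | 0.016 | 0.14 |

The next lemma, proved in Appendix A, takes the place of an explicit solution of (2.2). Let $H$ be the half-plane $\mathrm{Im}\,z\le-\pi$.

**Lemma 1.** *The solution $z[\ell]$ continues holomorphically from large positive $\ell$ to the half-plane $\mathrm{Im}\,\ell\le-\pi$, where*

$$
\mathrm{Im}\,z[\ell]\le\mathrm{Im}\,\ell . \tag{2.5}
$$

*In $H$ we have $|F-1|\le2/\pi$. The function $g(z)=E(z)/F(z)$ is holomorphic and has no zeros in $H$, and both $g$ and $g'$ are bounded there.*

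It follows that $|\arg F|<\pi/4$ in $H$ and that $\mathrm{Re}\,z[L-i\pi]$ increases strictly with $L$. We put $G=\sup_H|g|$.

### B. Global FAPT: heavy-quark thresholds

Let $L_4<L_5<L_6$ be the thresholds, and set $L_3=-\infty$, $L_7=+\infty$. Each flavor number $f$ has its own $z_f$, $E_f$ and $d_n^{(f)}$. For a set of functions $X=\{X_f(z)\}$ the global analytization is

$$
\mathbf A[X][L]=\frac1\pi\sum_{f=3}^{6}\int_{L_f}^{L_{f+1}}\phi(L_\sigma-L)\,
\mathrm{Im}\big[E_f(z)X_f(z)\big]_{z=z_f[L_\sigma-i\pi]}\,dL_\sigma . \tag{2.6}
$$

The choice $X_f=\sum_{n\le N}d_n^{(f)}z^{-n}$ gives the truncated global series of [4], with the flavor dependence of the coefficients kept inside the spectral density. We never use continuity at the thresholds, so matching conditions of any order are allowed. The case of fixed $N_f$ corresponds to a single interval.

The Euclidean image is an average of the Minkowskian one:

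$$
\mathbf A_{\rm E}[X][L]=\int\phi_{\rm E}'(L'-L)\,\mathbf A_{\rm M}[X][L']\,dL',\qquad \phi_{\rm E}'>0,\quad\int\phi_{\rm E}'=1 . \tag{2.7}
$$

## III. SUMMATION OF SERIES IN MULTILOOP FAPT

### A. The sum and its stability

On the cut $a=|a|e^{i\vartheta}$ with $0<\vartheta<\pi$, and $\pi\rho_n=|E||a|^n\sin(n\vartheta+\arg E)$. Two consecutive sines cannot both be small. Hence $\sum d_n\rho_n$ diverges whenever $|d_n|^{1/n}\to\infty$, and the sum has to be defined.

Call the Borel transform

$$
B(u)=\sum_{n\ge0}d_{n+1}\frac{u^n}{n!} \tag{3.1}
$$

*admissible* if it continues holomorphically along the imaginary axis, and if $B$ and each of its derivatives are $O(e^{\kappa_0|u|})$ there for some $\kappa_0<\pi$. For admissible $B_f$ we define

$$
S_f(z)=\int_0^{i\infty}e^{-uz}B_f(u)\,du\quad(z\in H),\qquad \mathcal S[L]=\mathbf A[S][L]. \tag{3.2}
$$

Rotated Borel contours are familiar from one-loop studies [18]. Lemma 1 shows that this single contour serves the whole cut at higher loops too. It meets no renormalons, so no prescription for them is needed.

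Integration by parts gives, uniformly in $H$,

$$
S(z)=\sum_{n=1}^{N}d_nz^{-n}+O(z^{-N-1}). \tag{3.3}
$$

As $L_\sigma\to+\infty$ we have $z/L_\sigma\to1$ and $\mathrm{Im}\,z\to-\pi$ (Appendix A). Thus $\mathrm{Im}(ES)$ is bounded on the cut and is $O(L_\sigma^{-2})$ at $+\infty$, so $\mathcal S[L]$ exists for every $L$.

If $|d_n|\le C\kappa_0^n$, the series $\sum d_nz^{-n}$ converges in $H$. By dominated convergence $\mathcal S$ is then the ordinary sum of the FAPT series.

**Lemma 2.** *Let $B$ be admissible with $B(0)=0$. For $\mathrm{Im}\,\ell\le-\pi$,*

$$
V[\ell]\equiv\int_\ell^{\ell+\infty}ES\,d\ell'=\int_0^{i\infty}B(u)\,\Phi(u,z[\ell])\,du,\qquad
\Phi(u,z)=-i\,e^{-uz}\int_0^\infty g(z-ix)\,e^{iux}dx, \tag{3.4}
$$

$$
|V[\ell]|\le G\int_0^\infty|B(iy)|\,e^{-y|\mathrm{Im}\,\ell|}\,\frac{dy}{y}. \tag{3.5}
$$

*If all $B_f(0)=0$, then in both regions*

$$
\sup_L|\mathcal S[L]|\le\frac2\pi\sum_fG_f\int_0^\infty|B_f(iy)|\,e^{-\pi y}\,\frac{dy}{y}. \tag{3.6}
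$$

*Proof.* Since $d\ell=dz/F$, the function $V$ is the integral of $gS$ from $z[\ell]$ to infinity inside $H$. By (3.3) the integrand is $O(z^{-2})$, so the path may be turned into the ray $z[\ell]-ix$, $x>0$.

Now insert (3.2) with $u=iy$. By (2.5) the integrand of the double integral is at most $G|B(iy)|e^{-y(|\mathrm{Im}\,\ell|+x)}$ in modulus. This is integrable because $B(0)=0$, which proves (3.4) and (3.5).

In the Minkowski region each flavor contributes $\pi^{-1}\mathrm{Im}$ of a difference of at most two values of $V$. This gives (3.6). The Euclidean case follows from (2.7). ∎

### B. Closed form of the sum

**Theorem 1.** *Let $d_n^{(f)}=\int P_f(t)\,t^{n-1}dt$, where $P_f$ is a real function or measure on the real line and $\int|P_f|e^{\varepsilon|t|}dt<\infty$ for some $\varepsilon>0$.*

*(a) At any loop order and in both regions,*

$$
\mathcal S[L]=\sum_{f=3}^6\int dt\,P_f(t)\int_{L_f}^{L_{f+1}}\phi(L_\sigma-L)\,\rho^{(f)}[L_\sigma,t]\,dL_\sigma,\qquad
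\rho[L,t]=\frac1\pi\,\mathrm{Im}\,\frac{E}{z-t}\bigg|_{L-i\pi}. \tag{3.7}
$$

*(b) Let $t>0$, $c_{l-1}\ne0$ and $F>0$ on $(0,t]$. Choose an integer $m\ge0$ with $m>l-1-\gamma_{l-1}/c_{l-1}$, and define*

$$
\tau(x)=\int_0^x\frac{dx'}{F(x')},\qquad
U(x)=\exp\int_t^x\frac{\Gamma(x')}{F(x')}dx',\qquad
\Pi_j(x)=\sum_{k=j}^{l}\frac{\gamma_{k-1}+(m+j-k)\,c_{k-1}}{x^{k+1-j}} .
$$

*Then*

$$
\rho[L,t]=\sum_{n=1}^{m}t^{n-1}\rho_n[L]+\frac1{F(t)}\sum_{j=1}^{l}\int_0^t x^m\,U(x)\,\Pi_j(x)\,\rho_{m+j}\big[L-\tau(t)+\tau(x)\big]\,dx . \tag{3.8}
$$

*Proof.* (a) The transform $B(u)=\int P(t)e^{ut}dt$ is holomorphic in the strip $|\mathrm{Re}\,u|<\varepsilon$. It and all its derivatives are bounded on the imaginary axis, so it is admissible. Fubini's theorem gives $S(z)=\int P(t)\,dt/(z-t)$.

In $H$ we have $|z-t|\ge\pi$ and

$$
\frac1{z-t}=\frac1z+\frac t{z^2}+\frac{t^2}{z^2(z-t)} .
$$

Hence $\rho[L_\sigma,t]$ is bounded, and it is $O\big((1+t^2)L_\sigma^{-2}\big)$ at $+\infty$. The integrations over $t$ and $L_\sigma$ may therefore be interchanged.

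(b) Put $Y(x,\ell)=Ea^m/(z-x)$. Then

$$
\frac E{z-t}=\sum_{n=1}^mt^{n-1}Ea^n+t^m\,Y(t,\ell). \tag{3.9}
$$

The factor $Ea^m$ obeys (2.2) with $\Gamma$ replaced by $\Gamma_m(z)=\Gamma(z)+mF(z)/z$. Direct differentiation gives

$$
\partial_\ell Y+\partial_x\big[F(x)Y\big]+\Gamma_m(x)Y
=-Ea^m\left[\frac{\Gamma_m(z)-\Gamma_m(x)}{z-x}+\partial_x\frac{F(z)-F(x)}{z-x}\right]. \tag{3.10}
$$

The pole at $z=x$ has cancelled on the right. With the identity

$$
\frac{z^{-k}-x^{-k}}{z-x}=-\sum_{j=1}^kz^{-j}x^{j-k-1},
$$

the right side becomes $\sum_{j=1}^l\Pi_j(x)\,Ea^{m+j}$.

Along the characteristic $\ell(x)=L-i\pi-\tau(t)+\tau(x)$, Eq. (3.10) reads

$$
\frac d{dx}\Big[x^mU(x)F(x)\,Y\big(x,\ell(x)\big)\Big]=x^mU(x)\sum_{j=1}^l\Pi_j(x)\,(Ea^{m+j})[\ell(x)] .
$$

The characteristic stays on the cut, where $Y$ and $Ea^{m+j}$ are bounded by Lemma 1.

Put $\epsilon=m+\gamma_{l-1}/c_{l-1}-(l-1)>0$. As $x\to0$ we have $x^mUF=O(x^\epsilon)$ and $x^mU\Pi_j=O(x^{\epsilon-1})$. We may thus integrate from $0$ to $t$ with no boundary term at $0$. Substituting the result in (3.9) and taking the imaginary part gives (3.8). ∎

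The weights and shifts in (3.8) are real and independent of $L$. At fixed $N_f$ the formula therefore also holds after integration with $\phi$, that is, with $\rho_n$ replaced by $\mathcal F_n$. **The whole series is expressed through the first $m+l$ analytic couplings.** In the global Minkowskian case each flavor contributes a difference of two such expressions.

The table shows that $F>0$ on the positive axis for all $l\le5$, except for $l=3$, $N_f=6$. In that case, and for $t<0$, one uses (3.7) directly.

### C. Comparison with the one-, two- and three-loop recipes

Take $E=a^\nu$ with $\nu>0$, and $m=l-1$. Then $U=(x/t)^\nu$, and $\mathcal F_n$ is the image of $a^{n+\nu}$.

For $l=1$, Eq. (3.8) gives $\int_0^1\nu y^{\nu-1}\mathcal F_1[L-t(1-y)]\,dy$, which is the kernel of [4]. The global series of that paper corresponds to $P_f(t)=d_1P(\beta_ft)$ with $\beta_f=b_0/(4\pi)$. Its threshold terms arise from (3.7) when the shift is moved from the density to the limits of integration.

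For higher $l$ we use $-\dot{\mathcal F}_n=(n+\nu)\sum_kc_k\mathcal F_{n+1+k}$, where the dot denotes $d/dL$. The combination $x^m\sum_j\Pi_j\mathcal F_{m+j}$ becomes

$$
\begin{aligned}
l=2:&\quad-\dot{\mathcal F}_1+\frac{\nu c_1}{x}\,\mathcal F_2,\\
l=3:&\quad-\dot{\mathcal F}_1-x\,\dot{\mathcal F}_2-(\nu+1)\,\mathcal F_2+\frac{\nu c_2}{x}\,\mathcal F_3 .
\end{aligned}
$$

These are the integrands of [8] and [9]. The earlier recipes thus compute the sum (3.2).

## IV. FROM THE DIVERGENT SERIES TO A CONVERGENT ONE

### A. The class of series

Theorem 1 uses all the coefficients. We now keep only $N$ of them, together with the expected location of the renormalons [19].

Let $\Omega$ be the $u$-plane cut along $(-\infty,-q]$ and $[p,\infty)$, with $p,q>0$. Following [13], we map it onto the unit disc:

$$
w(u)=\frac{\sqrt{1+u/q}-\sqrt{1-u/p}}{\sqrt{1+u/q}+\sqrt{1-u/p}},\qquad
\frac1u=r\left[\frac{w+w^{-1}}2-\cos\chi\right]. \tag{4.1}
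$$

Here $r=(p+q)/(2pq)$ and $\cos\chi=(p-q)/(p+q)$ with $0<\chi<\pi$. We also put $u_0=\sqrt{pq}$.

Fix $M>0$, $\delta\ge0$ and a real $t_0$. The class $\mathcal K$ consists of all sets of series with

$$
B_f(u)=e^{t_0u}\sum_{k\ge0}v_k^{(f)}\,w^k(u),\qquad v^{(f)}_k\in\mathbb R,\qquad|v_k^{(f)}|\le M(k+1)^\delta . \tag{4.2}
$$

This is a condition of power-like growth. Suppose that $e^{-t_0u}B$ is holomorphic in $\Omega$ and is bounded by powers of $1+|u|$ and of the inverse distance to the cuts. By Koebe's distortion theorems both quantities are $O\big((1-|w|)^{-2}\big)$. Cauchy's estimate on the circle $|w|=k/(k+1)$ then gives (4.2) with some $M$ and $\delta$. Infinitely many poles or branch points are allowed.

In a sector around the imaginary axis, $1-|w|\ge{\rm const}/(1+|u|)$ by (B.1). Every $B_f$ in (4.2) therefore grows at most as a power on that axis. By Cauchy's estimate so do its derivatives, and $B_f$ is admissible.

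### B. Uniform convergence

Let $\mathcal W_k^{(f)}[L]$ be the sum (3.2) for $B_f=e^{t_0u}w^k$, with the other flavors set to zero. These functions do not depend on the $d_n$.

Since $w=ru/2+O(u^2)$, the numbers $v_0,\dots,v_{N-1}$ and $d_1,\dots,d_N$ determine each other. The approximant

$$
\mathcal S_N[L]=\sum_f\sum_{k=0}^{N-1}v_k^{(f)}\,\mathcal W_k^{(f)}[L] \tag{4.3}
$$

thus needs the same Feynman diagrams as the FAPT series truncated at order $N$. Define

$$
J_k(\kappa)=\int_0^\infty|w(iy)|^k\,e^{-\kappa y}\,\frac{dy}y .
$$

**Theorem 2.** *For every element of $\mathcal K$, every $N\ge1$ and in both regions,*

$$
\sup_L\big|\mathcal S[L]-\mathcal S_N[L]\big|\le\frac{2M}\pi\sum_fG_f\sum_{k\ge N}(k+1)^\delta J_k(\pi)
\le C\,M\sum_fG_f\;N^{\delta+1/4}\,e^{-2\sqrt{\pi u_0N}} . \tag{4.4}
$$

*The constant $C$ depends only on $p$, $q$ and $\delta$.*

*Proof.* The difference $\mathcal S-\mathcal S_N$ is the sum (3.2) for the transforms $e^{t_0u}\sum_{k\ge N}v_k^{(f)}w^k$. These vanish at $u=0$, and $|e^{it_0y}|=1$. The first inequality is therefore (3.6). The second follows from the estimate (B.4) for $J_k$ by comparing the sum with an integral. ∎

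The bound does not involve the positions of the thresholds, and it depends on the loop order only through $G_f$. For $E=a^\nu$, Lemma 1 gives $G\le\pi^{-\nu}/(1-2/\pi)$ for every $l$.

Convergence also holds in the original setting of [4], without analyticity in the cut plane. Let $P$ be supported on $t\ge0$, with $\int|P|e^{pt}dt\le M$. Then $|B|\le M$ for $\mathrm{Re}\,u<p$. With $t_0=0$ and the map $w=u/(2p-u)$ of this half-plane onto the disc, we have $|v_k|\le M$.

The remainder of $B$ is then at most $M|w|^N/(1-|w|)$, and $1-|w(iy)|^2=4p^2/(4p^2+y^2)$. By (3.6) and dominated convergence, $\mathcal S_N\to\mathcal S$ uniformly in $L$.

## V. THE BEST ACCURACY ATTAINABLE WITH $N$ COEFFICIENTS

A summation method of order $N$ is any function $T$, linear or not, of the coefficients $d_n^{(f)}$ with $n\le N$. Truncation, Padé-type approximants and fitted generating functions are examples. The smallest error that a method can guarantee in $\mathcal K$ is

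$$
\Delta_N[L]=\inf_T\ \sup_{\mathcal K}\ \big|\mathcal S[L]-T\big| .
$$

The integration in (2.6) runs over intervals $I_f$. They are $(L_f,L_{f+1})$ in the Euclidean region and $(L_f,L_{f+1})\cap(L,\infty)$ in the Minkowski region. Define

$$
h_f[L']=\big|z_f[L'-i\pi]-t_0\big|+\big|\mathrm{Im}\,z_f[L'-i\pi]\big| .
$$

Let $h_*$ be the least value of $h_f[L']$ over all $f$ and all finite endpoints $L'$ of the non-empty intervals $I_f$. Lemma 1 gives $h_*\ge2\pi$.

**Theorem 3.** *(a) For every $N\ge1$ and every $L$, the approximant $\mathcal S_N$ is optimal, and*

$$
\Delta_N[L]=M\sum_f\sum_{k\ge N}(k+1)^\delta\,\big|\mathcal W_k^{(f)}[L]\big| . \tag{5.1}
$$

*(b) In the Minkowski region, at any fixed $L$,*

$$
\Delta_N[L]\asymp M\,N^{\delta+1/4}\,e^{-\omega\sqrt N},\qquad\omega=\sqrt{2u_0h_*}\,. \tag{5.2}
$$

*(c) In the Euclidean region (5.2) holds at any fixed $L$, provided that $h_*<4\pi$.*

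### A. Optimality

By Theorem 2, $\mathcal S-\mathcal S_N=\sum_f\sum_{k\ge N}v_k^{(f)}\mathcal W_k^{(f)}$. Its modulus is at most the right side of (5.1).

For the converse we use the standard two-point argument of optimal recovery. Take $v_k^{(f)}=0$ for $k<N$, and

$$
v_k^{(f)}=\pm M(k+1)^\delta\,\mathrm{sign}\,\mathcal W_k^{(f)}[L]\qquad(k\ge N).
$$

Both choices of the overall sign lie in $\mathcal K$ and have $d_1=\dots=d_N=0$. Any method assigns them the same value. Their sums are plus and minus the right side of (5.1), so the method errs by at least that amount on one of them. This proves (a).

### B. The Minkowski region

Let $V_k[\ell]$, $k\ge1$, be the function (3.4) for $B=e^{t_0u}w^k$. Put $\xi=i(z[\ell]-t_0)$, so that $\mathrm{Re}\,\xi\ge\pi$. Appendix B shows that

$$
V_k[\ell]=C[\ell]\;k^{-1/4}\,e^{ik\chi}\,e^{-2\sqrt{u_0k\xi}}\,\big(1+o(1)\big),\qquad C[\ell]\ne0, \tag{5.3}
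$$

uniformly on compact subsets of $\mathrm{Im}\,\ell\le-\pi$. On the cut,

$$
2\,\mathrm{Re}\sqrt{u_0\xi}=\sqrt{2u_0(|\xi|+\mathrm{Re}\,\xi)}=\sqrt{2u_0h_f}.
$$

For a non-empty interval $I_f=(L_-,L_+)$ we have

$$
\pi\,\mathcal W_k^{(f)}=\mathrm{Im}\big(V_k[L_--i\pi]-V_k[L_+-i\pi]\big), \tag{5.4}
$$

where an infinite endpoint contributes nothing. Every flavor therefore gives $O(k^{-1/4}e^{-\omega\sqrt k})$. A flavor for which $h_*$ is attained gives

$$
\mathcal W_k^{(f)}=k^{-1/4}e^{-\omega\sqrt k}\big(\mathrm{Im}X_k+o(1)\big),\qquad
X_k=e^{ik\chi}\Big(C_1e^{-i\eta_1\sqrt k}+C_2e^{-i\eta_2\sqrt k}\Big). \tag{5.5}
$$

Here $\eta_j=2\,\mathrm{Im}\sqrt{u_0\xi_j}$ and $C_1\neq0$.

The second term is present only if both endpoints attain $h_*$. In that case $\xi_1\ne\xi_2$, because $\mathrm{Re}\,z$ increases strictly along the cut. Their square roots have equal real parts, so $\eta_1\ne\eta_2$.

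Appendix C shows that the oscillations in (5.5) do not lower the order of the sum (5.1). This proves (b).

### C. The Euclidean region

Integration by parts gives

$$
\pi\,\mathcal W_k^{(f)}=\mathrm{Im}\left\{-\Big[\phi_{\rm E}(L'-L)\,V_k[L'-i\pi]\Big]_{L_f}^{L_{f+1}}+\int_{L_f}^{L_{f+1}}\phi_{\rm E}'(L'-L)\,V_k[L'-i\pi]\,dL'\right\}. \tag{5.6}
$$

Infinite endpoints drop out, since $V_k$ is bounded and vanishes at $+\infty$, while $\phi_{\rm E}$ vanishes at $-\infty$. The boundary terms are those of (5.4) multiplied by positive constants. It remains to show that the integral is $o(k^{-1/4}e^{-\omega\sqrt k})$.

Since $h_*<4\pi$, we can choose $0<y_0<\pi$ with $2(\pi+y_0)>h_*$. In the strip $-y_0\le\mathrm{Im}\,L'\le0$ the function $\phi_{\rm E}'$ is holomorphic and decays exponentially. We lower the path to $\mathrm{Im}\,L'=-y_0$.

On the horizontal part, (3.5) and (B.4) give

$$
|V_k|\le G\,J_k(\pi+y_0)=O\big(e^{-2\sqrt{(\pi+y_0)u_0k}}\big),
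$$

which is negligible by the choice of $y_0$.

On a vertical part $L'=L_\pm-iy$, where $L_\pm$ is a finite endpoint, we have $d\xi/dy=F$. Both $|\arg F|$ and $|\arg\sqrt\xi|$ are smaller than $\pi/4$. Hence

$$
\frac d{dy}\,\mathrm{Re}\sqrt\xi=\mathrm{Re}\,\frac F{2\sqrt\xi}>0 .
$$

By compactness this derivative is bounded below by a positive constant. By (5.3), the vertical integral is then $O(k^{-1/2})$ times $|V_k|$ at the endpoint.

The argument of Section V B now applies unchanged, which proves (c). ∎

In case (c) the endpoints are the thresholds alone. **The asymptotic rate for a global Euclidean quantity is therefore the same at all $Q^2$.** The momentum enters the leading terms only through the factors $\phi_{\rm E}(L_f-L)=M_f^2/(M_f^2+Q^2)$, where $M_f$ is the threshold mass.

### D. Applications

*The Adler function.* Here $E=1$, $p=2$ and $q=1$. In the large-$\beta_0$ limit [19, 20] the $\overline{\rm MS}$ Borel transform is proportional to

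$$
\frac{e^{5u/3}}{2-u}\sum_{n\ge2}\frac{(-1)^n\,n}{[n^2-(1-u)^2]^2}.
$$

It satisfies the growth condition of Section IV A with $t_0=5/3$. The exponential in (4.4) is $e^{-2\sqrt{\pi\sqrt2\,N}}\approx e^{-4.2\sqrt N}$, and it applies down to $Q^2\to0$.

The condition in (c) holds for the parameters of [4]. With two-loop running and $L_4=2.197$, the equation $z-c_1\ln(z+c_1)=L_4-i\pi$ has the solution $z_3\approx3.6-3.7i$. Thus $h_*<9<4\pi$ for $0\le t_0\le5/3$.

*The decay $H\to b\bar b$.* Here $E=m_b^2$, and $\nu=24/23$ for $N_f=5$. The model $P(t)\propto(\beta+t/c)e^{-t/c}$ used in [4, 9] has a rational Borel transform with one real pole, so it belongs to a class $\mathcal K$. Theorem 1 sums it with five-loop running of both the coupling and the mass. The truncation errors in [4, 9] refer to that model, whereas (5.1) covers all continuations of the known coefficients within the class.

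## VI. CONCLUSION

We have summed the series of global FAPT at any loop order satisfying (2.4), for an arbitrary evolution factor with $\nu\ge0$ and flavor-dependent coefficients. The earlier recipes are the cases $l=1,2,3$ of Eq. (3.8). The same sum is the uniform limit of approximants that use finitely many coefficients. These approximants are optimal in the class $\mathcal K$, and their error is given by (5.1) and (5.2).

The scope of these results is limited in three ways. First, membership of the exact QCD series in $\mathcal K$ is an assumption suggested by renormalon analysis, and perturbation theory does not supply $M$ and $\delta$. Second, the lower bound treats different flavor numbers as independent, so further information on the series could reduce the error. Third, all errors are measured from the FAPT sum and do not include non-perturbative corrections to it. The rate (5.2) is asymptotic; at the orders now available one should use (5.1), which we have not evaluated numerically.

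Natural next steps are:

- to tabulate the functions $\mathcal W_k^{(f)}$ with five-loop running;
- to include the known exponents of the leading renormalons in the class;
- to determine how the decoupling relations between flavor numbers change the Euclidean rate.

## Appendix A: The multiloop coupling on the cut

**1.** For $|z|\ge\pi$, condition (2.4) gives $|F-1|\le2c_1/\pi\le2/\pi$. So $F$ has no zeros there, and $d\ln E/dz=-\Gamma/F=-\nu/z+O(z^{-2})$.

Hence $z^\nu E$ is holomorphic and non-zero in $|z|\ge\pi$, including infinity, and it is real on the real axis. Since $\nu\ge0$, the statements about $g$ follow.

**2.** Let $z\in H$ and $a=1/z=|a|e^{i\vartheta}$. Then $0<\vartheta<\pi$, and the condition $\mathrm{Im}\,z\le-\pi$ means $|a|\le(\sin\vartheta)/\pi$. For $k\ge2$,

$$
|\mathrm{Im}\,a^k|\le|a|\left(\frac{\sin\vartheta}\pi\right)^{k-1}\le\pi^{1-k}\,\mathrm{Im}\,a .
$$

Therefore

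$$
\mathrm{Im}\,F(z)\ge\Big(c_1-\sum_{k\ge2}|c_k|\pi^{1-k}\Big)\,\mathrm{Im}\,a\ge0\qquad(z\in H). \tag{A.1}
$$

**3.** If $c_1=0$, then $F\equiv1$ and (2.5) is trivial. Let $c_1>0$. For large $\mathrm{Re}\,\ell$, the solution is the inverse of

$$
\ell=z-c_1\ln z+\sum_{n\ge0}e_nz^{-n},
$$

where the series converges and has real coefficients.

Fix $\kappa\ge\pi$ and let $\mathrm{Re}\,\ell\to+\infty$ on the line $\mathrm{Im}\,\ell=-\kappa$. Then $z/\ell\to1$, and the imaginary part of the last equation gives

$$
\mathrm{Im}\,z=-\kappa-\frac{c_1\kappa}{|z|}+o\big(|z|^{-1}\big).
$$

So (2.5) holds strictly far to the right.

Now move to the left along the line. By (A.1), $\mathrm{Im}\,z$ cannot increase, and $z$ stays in $H$. Since $F$ is holomorphic and bounded there, the solution exists on the whole line. It depends holomorphically on its initial value, and hence on $\ell$. ∎

## Appendix B: Large-order behavior of $V_k$ and $J_k$

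The saddle point below is that of [14]. We need it for all of $H$, uniformly on compact sets, and with the kernel $\Phi$ in place of a pure exponential.

**1.** Let $\Sigma$ be the sector $|\arg u-\pi/2|\le\pi/4$. The map $w$ takes the upper half-plane to the upper half-disc, so $w\to e^{i\chi}$ as $u\to\infty$ in $\Sigma$. Inverting (4.1) near this point and using $r\sin\chi=1/u_0$, we find

$$
\ln w=i\chi-\frac{iu_0}u+\frac\mu{u^2}+O(u^{-3}) \tag{B.1}
$$

with a constant $\mu$.

In $\Sigma$ we have $\mathrm{Re}(i/u)\ge1/(\sqrt2|u|)$. Hence there are $R>0$ and $w_0<1$ such that, in $\Sigma$,

$$
|w|\le e^{-\frac12\mathrm{Re}(iu_0/u)}\quad(|u|\ge R),\qquad
|w|\le\min(w_0,\,{\rm const}\,|u|)\quad(|u|\le R). \tag{B.2}
$$

**2.** The kernel $\Phi$ is holomorphic for $\mathrm{Im}\,u>0$. A direct estimate and one integration by parts give, in $\Sigma$,

$$
|\Phi|\le\sqrt2\,G\,\frac{|e^{-uz}|}{|u|},\qquad
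\Phi=\frac{e^{-uz}}u\big[g(z)+O(u^{-1})\big]. \tag{B.3}
$$

**3.** Put $\lambda=\sqrt{u_0k\xi}$, so that $|\arg\lambda|<\pi/4$. Rotate the contour in (3.4) to the ray $u=ix\sqrt{u_0k/\xi}$, $x>0$. The ray lies in $\Sigma$, and $e^{-u(z-t_0)}$ decays in all intermediate directions. On the ray,

$$
u(z-t_0)=\lambda x,\qquad\frac{iku_0}u=\frac\lambda x,\qquad\frac k{u^2}=-\frac\xi{u_0x^2}.
$$

By (B.2) and (B.3), the part $|u|\le R$ contributes $O(w_0^k)$. The rest of the interval $x<1/8$ contributes at most

$$
\sqrt2\,G\int_0^{1/8}e^{-\mathrm{Re}\,\lambda/(2x)}\,\frac{dx}x=O\big(e^{-4\,\mathrm{Re}\,\lambda}\big).
$$

The remaining part is

$$
e^{ik\chi}\int_{1/8}^\infty e^{-\lambda(x+1/x)}\;e^{-\mu\xi/(u_0x^2)}\,\big[g(z)+O(k^{-1/2})\big]\,\frac{dx}x .
$$

Since $\mathrm{Re}\,\lambda\ge|\lambda|/\sqrt2$, the integral of the modulus is $O(|\lambda|^{-1/2}e^{-2\mathrm{Re}\,\lambda})$ and concentrates at $x=1$. We may therefore set $x=1$ in the slowly varying factor and use

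$$
\int_0^\infty e^{-\lambda(x+1/x)}\frac{dx}x=2K_0(2\lambda)=\sqrt{\frac\pi\lambda}\;e^{-2\lambda}\big(1+O(\lambda^{-1})\big).
$$

This proves (5.3) with

$$
C[\ell]=\sqrt\pi\,(u_0\xi)^{-1/4}\,e^{-\mu\xi/u_0}\,g(z[\ell]),
$$

which is non-zero by Lemma 1. All the estimates are uniform for $\ell$ in a compact set.

**4.** On the imaginary axis, (B.1) gives $|w(iy)|^k=\exp[-ku_0/y+O(k/y^2)]$. The same splitting, with $\xi$ replaced by $\kappa>0$, yields

$$
J_k(\kappa)=O\big(k^{-1/4}e^{-2\sqrt{\kappa u_0k}}\big). \tag{B.4}
$$

## Appendix C: Absence of cancellations

We show that (5.5) implies

$$
\sum_{k\ge N}(k+1)^\delta\,\big|\mathcal W_k^{(f)}\big|\asymp N^{\delta+1/4}e^{-\omega\sqrt N}. \tag{C.1}
$$

The upper bound follows by comparison with an integral.

For the lower bound, fix $A>0$ and average over the window $N\le k<N+A\sqrt N$. In this window $\sqrt k=\sqrt N+(k-N)/(2\sqrt N)+o(1)$. Write

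$$
(\mathrm{Im}X_k)^2=\tfrac12|X_k|^2-\tfrac12\mathrm{Re}\,X_k^2 .
$$

Up to $o(1)$, each term of $X_k^2$ is a geometric progression whose ratio tends to $e^{2i\chi}\ne1$. Its average therefore tends to zero as $N\to\infty$. The cross term of $|X_k|^2$, if present, has average $O(1/A)+o(1)$, because $\eta_1\ne\eta_2$.

For a sufficiently large fixed $A$ and all large $N$, the average of $(\mathrm{Im}X_k)^2$ is thus at least $|C_1|^2/4$. Since $X_k$ is bounded, the average of $|\mathrm{Im}X_k|$ is also bounded away from zero.

The window contains about $A\sqrt N$ integers, and on it $e^{-\omega\sqrt k}\ge e^{-\omega A/2}e^{-\omega\sqrt N}$. Its contribution to (C.1) is at least ${\rm const}\cdot N^{\delta+1/4}e^{-\omega\sqrt N}$. ∎
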